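\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\b}{\,|\,}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

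\title[Gamma products and Riemann-Hilbert problems]{Gamma products and Riemann-Hilbert problems for elliptic Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an elliptic Calabi-Yau threefold of nonzero Euler characteristic. We show that the Riemann-Hilbert problem attached by Bridgeland and Tulli to the fibre classes of $X$ has no solution. After a change to the condition at infinity it has exactly one, which is a product of gamma functions. We also determine the non-Stokes rays along which the fibre-class free energy is Borel summable, and relate its Borel sums to the double elliptic gamma function and to $\SL_3(\bZ)$.
\end{abstract}

\maketitle

\section{Introduction}

The genus expansion of the A-model free energy of a Calabi-Yau (CY) threefold is expected to diverge. Borel summation, when it works, replaces it by a family of holomorphic functions indexed by rays $r\subset\bC^*$, and the differences between these functions should be governed by Donaldson-Thomas (DT) invariants. In the other direction, Bridgeland \cite{B1} used the DT invariants to pose a Riemann-Hilbert (RH) problem whose solution should give back the free energy.

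Both directions are understood for the resolved conifold. The RH problem has a unique solution \cite{B2,AP}, and its $\tau$-function and the Borel sums are expressed by triple sine functions \cite{B2,ASTT}. Koseki \cite{Ko} has extended the solution to flopping contractions, and to other threefolds on which only finitely many curve classes carry nonzero invariants. For the crosscap sector of the orientifolded conifold, Chuang and Tseng \cite{CT} found obstructions along two accumulation rays, and solved a problem with weaker conditions on those rays.

Bridgeland and Tulli \cite{BT} treated the fibre classes of a compact elliptic CY threefold. Here infinitely many curve classes contribute, and every ray is a limit of Stokes rays. They proved Borel summability along rays whose slope is irrational and not a Liouville number, and they solved a weak RH problem with no condition at $\infty$. The solutions of the weak problem depend on two arbitrary entire functions, so they do not determine any term of the free energy. Three questions are raised in \cite[Section 1.3]{BT}: whether the full RH problem can be solved, whether the solution is related to known special functions, and whether there is a symmetry exchanging the string coupling with a central charge.

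In this paper we answer these questions, and find the exact condition for Borel summability.

\subsection{Borel summability of the free energy}

Let $X\to B$ be an elliptic CY threefold as in \cite[Assumptions 1.1]{BT}. Thus $X$ and $B$ are smooth and projective, the fibration is flat with integral fibres and a section, and the DT/GW correspondence holds. We assume that the Euler characteristic $e(X)$ is nonzero, since otherwise the series and the jumps below are trivial.

Fix $\omega_1,\omega_2\in\bC^*$ with $\Im(\omega_2/\omega_1)>0$. Put $\Lambda=\bZ\omega_1+\bZ\omega_2$ and $\Lambda^*=\Lambda\setminus\{0\}$, and write lattice points as $\omega=a_1\omega_1+a_2\omega_2$. The coupling is denoted by $\epsilon$, and we set
\begin{equation}
\omega_3=2\pi\I\epsilon,\qquad \partial_j=\partial/\partial\omega_j\quad(j=1,2,3).
\end{equation}
By \cite[Section 1.1]{BT}, the genus $g\geq2$ part of the Gromov-Witten (GW) free energy in fibre classes is
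\begin{equation}\label{formal}
F_{\GW}=-e(X)\cdot\partial_3W,\qquad W=\sum_{g\geq2}\frac{B_{2g}\,G_{2g-2}(\omega_1,\omega_2)}{4g(2g-1)(2g-2)}\,\omega_3^{2g-1},
\end{equation}
where $B_{2g}$ are Bernoulli numbers and $G_{2g-2}$ are Eisenstein series. The Borel transform of a series $\sum c_n\epsilon^n$ is $b(\eta)=\sum c_n\eta^{n-1}/(n-1)!$, and its Borel sum along $r$ is $\int_re^{-\eta/\epsilon}b(\eta)\,\mathrm{d}\eta$. We take $\epsilon$ in the open half-plane $\bH_r$ centered on $r$.

A ray is called Stokes if it meets $\Lambda^*$. A non-Stokes ray contains a point $\pm(\omega_1+\alpha\omega_2)$ with $\alpha$ irrational. Let $N_k$ be the denominators of the continued fraction convergents of $\alpha$, and put
\begin{equation}\label{beta}
\beta(r)=\frac{1}{|\omega_1+\alpha\omega_2|}\cdot\limsup_{k\to\infty}\frac{\log N_{k+1}}{N_k}\in[0,\infty].
\end{equation}

\begin{thm}\label{one}
Let $r=\bR_{>0}\cdot\xi$ be a non-Stokes ray, with $|\xi|=1$.
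\begin{itemize}
\item[(i)] The integral defining the Borel sum of $F_{\GW}$ along $r$ converges absolutely if $\Re(\xi/\epsilon)>\beta(r)$. It does not exist, even as an improper integral, if $0<\Re(\xi/\epsilon)<\beta(r)$.
\item[(ii)] If $\beta(r)<\infty$, the Borel sum continues to a holomorphic function on $\bH_r$, for which the line $\partial\bH_r$ is a natural boundary.\qed
\end{itemize}
\end{thm}

Thus $F_{\GW}$ is Borel summable on the whole of $\bH_r$ if and only if $\log N_{k+1}=o(N_k)$. The condition used in \cite{BT} amounts to $\log N_{k+1}=O(\log N_k)$. When $0<\beta(r)<\infty$ the region of convergence is a disc of diameter $1/\beta(r)$. When $\beta(r)=\infty$, which holds for a residual set of rays, there is no Borel sum at any point of $\bH_r$.

\subsection{The RH problem and its condition at infinity}

The DT invariants of all nonzero classes supported on fibres equal $-e(X)$ \cite[Theorem 6.9]{T}. They lead to the following problem \cite[Problem 1.3]{BT}.

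\begin{problem}\label{RH}
Assign to every non-Stokes ray $r$ two holomorphic functions $Y_1^r,Y_2^r\colon\bH_r\to\bC^*$ with these properties.
\begin{itemize}
\item[(RH1)] Whenever $r_1,r_2$ bound a sector $\Delta$ of angle less than $\pi$, in clockwise order,
\[
Y_i^{r_2}(\epsilon)=Y_i^{r_1}(\epsilon)\prod_{\omega\in\Delta\cap\Lambda^*}\big(1-e^{-\omega/\epsilon}\big)^{-a_i\,e(X)}
\]
for small $\epsilon\in\bH_{r_1}\cap\bH_{r_2}$.
\item[(RH2)] $Y_i^r(\epsilon)\to1$ as $\epsilon\to0$ in closed subsectors of $\bH_r$.
\item[(RH3)] $|\epsilon|^{-N}<|Y^r_i(\epsilon)|<|\epsilon|^N$ for some $N$ and all large $\epsilon\in\bH_r$.
\end{itemize}
\end{problem}

A weak solution is a collection of functions satisfying (RH1) and (RH2).

\begin{thm}\label{two}
Problem \ref{RH} has no solution, even if (RH3) is required only on closed subsectors. More precisely, every weak solution has the following properties.
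\begin{itemize}
\item[(i)] For every non-Stokes ray $r$, the function $\log|Y_2^r|$ is unbounded above and below near each point of $\partial\bH_r$.
\item[(ii)] For all non-Stokes rays $r$, apart from at most one opposite pair, there is a closed subsector of $\bH_r$ on which $\log|Y_2^r|$ is not $o(|\epsilon|^3)$ as $\epsilon\to\infty$.\qed
\end{itemize}
\end{thm}

There is nevertheless a condition at $\infty$ which selects a single weak solution. Write a ray as
\begin{equation}\label{ray}
r=\bR_{>0}\cdot v,\qquad v=v_1\omega_1+v_2\omega_2,\qquad v_1,v_2\in\bR.
\end{equation}
When $\omega_1,\omega_2$ vary we always keep $(v_1,v_2)$ fixed, so that non-Stokes rays remain non-Stokes. We use the branch of $\log Y_i^r$ which tends to $0$ as $\epsilon\to0$. The new condition is as follows.
\begin{itemize}
\item[(RH3$'$)] For every non-Stokes ray $r$, as $\epsilon\to\infty$ in closed subsectors of $\bH_r$,
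\[
v_2\log Y_1^r(\epsilon)-v_1\log Y_2^r(\epsilon)=-e(X)\cdot\frac{\pi^4}{90}\cdot\frac{v_2^2}{\omega_1^2\,v}\,\epsilon^3+o(\epsilon).
\]
\end{itemize}
Remarks \ref{cubic} and \ref{sharp} explain the form of this condition. The solution involves the discriminant $\sD(\omega_1,\omega_2)$ of the lattice, and the gamma function with the first terms of Stirling's series removed:
\begin{equation}
\Gamma_*(w)=\frac{\Gamma(w)\,e^w}{\sqrt{2\pi}\,w^{w-1/2}}\exp\Big(-\frac1{12w}+\frac1{360w^3}\Big).
\end{equation}

\begin{thm}\label{three}
There is exactly one weak solution satisfying (RH3$'$). It is given by the absolutely convergent product
\begin{equation}\label{product}
Y_i^r(\epsilon)=\exp\bigg(e(X)\Big(\frac{\omega_3}{288}\,\partial_i\log\sD+\frac{\omega_3^3}{1440}\,\partial_iG_2\Big)\bigg)\prod_{\omega\in\Lambda^*,\ \Im(\omega/v)>0}\Gamma_*\Big(\frac{\omega}{\omega_3}\Big)^{a_i\,e(X)}.
\end{equation}
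There are holomorphic functions $F_{\GW}^r$ on $\bH_r$, equal to the Borel sums of Theorem \ref{one} where $\Re(\xi/\epsilon)>\beta(r)$, such that $\tau^r=\sD^{e(X)/288}\exp(F^r_{\GW})$ satisfies
\begin{equation}\label{tau}
\frac{\partial}{\partial\omega_i}\log\tau^r=\frac1{2\pi\I}\cdot\frac{\partial}{\partial\epsilon}\log Y_i^r
\end{equation}
for $i=1,2$ and all non-Stokes rays $r$.\qed
\end{thm}

The genus $g$ coefficient of $F_{\GW}$ is homogeneous of degree $2-2g$ in $(\omega_1,\omega_2)$, so \eqref{tau} determines it for every $g\geq2$. The modified RH problem therefore recovers $F_{\GW}$ from the DT invariants. It also produces the factor $\sD^{e(X)/288}$, which is absent from the weak solution of \cite{BT}. This is the modular completion of the term proportional to $e(X)$ in the genus one free energy of positive fibre degree.

\subsection{Special functions and symmetries}

The functions above are built from derivatives of one potential $W^r(\omega_1,\omega_2,\omega_3)$, defined in \eqref{Wdef}; in particular $F^r_{\GW}=-e(X)\,\partial_3W^r$. The potential is defined on Stokes rays too, where it is the mean of its two one-sided limits. Put
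\[
\tau=\omega_2/\omega_1,\qquad\rho=\omega_3/\omega_1,\qquad q=e^{2\pi\I\tau},\qquad p=e^{2\pi\I\rho}.
\]
A prime on a sum over $n\geq0$ means that the term $n=0$ is halved, and $\zeta$ is the Riemann zeta function. Define
\begin{gather}
L(z_1\b z_2,z_3)=\frac{z_1}{8\pi\I}\sum_{k\geq1}\frac{\cot(\pi kz_2/z_1)\cot(\pi kz_3/z_1)}{k^2}\qquad(z_2/z_1,\,z_3/z_1\notin\bR),\label{L}\\
P=\frac{\omega_1^2}{(2\pi\I)^2\omega_3}\psum_{n\geq0}\Li_3(q^n)-\frac{\omega_3}{12}\sum_{n\geq1}\log(1-q^n)-\frac{\omega_3}{24}\big(\log(-2\pi\I\rho)-1+12\zeta'(-1)\big).\label{P}
\end{gather}
The function $P=P(\omega_1,\omega_2,\omega_3)$ supplies the terms of genus $0$ and $1$ omitted from \eqref{formal}.

\begin{thm}\label{four}
Let $r_0=\bR_{>0}\cdot\omega_1$ and $r_\infty=\bR_{>0}\cdot\omega_2$.
\begin{itemize}
\item[(i)] For $\epsilon\in\bH_{r_0}$ we have $W^{r_0}+P=L(\omega_1\b\omega_2,\omega_3)$. This is symmetric under $\omega_2\leftrightarrow\omega_3$. Moreover
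\begin{equation}\label{G2}
\exp\big(F_{\GW}^{r_0}-e(X)\,\partial_3P\big)=\mathsf G(\rho\b\tau,\rho,\rho)^{-e(X)/2},
\end{equation}
where $\mathsf G$ is the double elliptic gamma function.
\item[(ii)] Let $\omega_1'=c\omega_2+d\omega_1$ and $\omega_2'=a\omega_2+b\omega_1$, with $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\bZ)$. For every ray $r\subset\bC^*$,
\begin{equation}\label{modular}
W^r(\omega_1',\omega_2',\omega_3)=W^r(\omega_1,\omega_2,\omega_3)+\zeta(4)\,\frac{c\,\epsilon^3}{\omega_1\omega_1'}.
\end{equation}
\item[(iii)] Let $T$ be the substitution $\omega_2\mapsto\omega_2+\omega_3$, with $(v_1,v_2)$ fixed. For every ray $r$, if $\epsilon\in\bH_r$ and $\Im(\tau+\rho)>0$ then
\begin{equation}\label{shift}
TW^r-W^r=-L(\omega_1\b\omega_2,\omega_2+\omega_3)+\frac{\pi\I\,\omega_1}{48}-(TP-P).
\end{equation}
\item[(iv)] For $\epsilon\in\bH_{r_0}\cap\bH_{r_\infty}$,
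\begin{align*}
W^{r_\infty}&=-L(\omega_2\b\omega_3,\omega_1)-P(\omega_2,-\omega_1,\omega_3)-\zeta(4)\,\epsilon^3/(\omega_1\omega_2),\\
W^{r_0}-W^{r_\infty}&=-L(\omega_3\b\omega_1,\omega_2)-\pi^2\epsilon/24.
\end{align*}
\end{itemize}
\end{thm}

Parts (i) and (ii) evaluate $W^r$ on every Stokes ray, and the values on the other rays are limits of these. By (i) and (iv), up to the displayed corrections, a cyclic permutation of $\omega_1,\omega_2,\omega_3$ permutes the potential along $r_0$, the potential along $r_\infty$, and the DT jump between them.

\subsection{Further remarks}

The substitutions in Theorem \ref{four}(i)--(iii) generate $\GL_3(\bZ)$. Those in (ii) and (iii) generate a subgroup $\SL_2(\bZ)\ltimes\bZ^2$ of $\SL_3(\bZ)$ and apply to all rays, whereas the exchange symmetry is obtained only on Stokes rays. As in \cite{BT}, we consider only the RH problem with trivial constant term. We make no assertion in Theorem \ref{one} about the circle $\Re(\xi/\epsilon)=\beta(r)$.

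Several ingredients come from earlier work. Finite products of gamma functions solve the RH problem for finite uncoupled BPS structures \cite{B1}, and regularisations for infinitely many classes are compared in \cite{AP}. Theorem \ref{four}(i) is the analogue of the fact that the conifold Borel sums tend to the Gopakumar-Vafa sum at the accumulation ray \cite[Theorem 2.1]{ASTT}; see also \cite{Al}. The function $\mathsf G$ is due to Nishizawa \cite{Ni}. The three-term relation for $L$ implied by (i) and (iv) is an integrated form of the modular equation of Felder and Varchenko \cite{FV,Na}, and our contribution is its interpretation as a Stokes jump. Double elliptic gamma functions appear in proposals for non-perturbative strings on non-compact elliptic threefolds \cite{LV,IS}.

The exponent in \eqref{beta} is familiar from small divisor problems such as that of \cite{HL}. Our proof of the natural boundary adapts Hecke's argument for the series $\sum\{n\alpha\}z^n$ \cite{He}. Laplace integrals with dense singular directions have also been studied by Shen \cite{Sh}, in connection with the Selberg trace formula.

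\subsection{Structure of the paper}

Section \ref{summary} defines the potential $W^r$ and states our analytic results, and Section \ref{apply} deduces Theorems \ref{one}, \ref{two}, \ref{three} and \ref{four} from them. The analytic results are proved in the last three sections, which treat the potential, the Laplace integrals, and the behaviour at $\infty$ and along $\partial\bH_r$ in turn.

\section{Summary of the analytic results}\label{summary}

\subsection{Elliptic functions and Borel transforms}

Let $\cR\subset(\bC^*)^2$ be the region $\Im(\omega_2/\omega_1)>0$. On $\cR$ we have the functions
\[
G_n=\sum_{\omega\in\Lambda^*}\omega^{-n},\qquad\sD=(2\pi/\omega_1)^{12}\,q\prod_{n\geq1}(1-q^n)^{24},
\]
where $G_2$ is summed first over $a_1$ and then over $a_2$. Under the change of basis in Theorem \ref{four}(ii) the function $\sD$ is invariant, and
\begin{equation}\label{G2law}
G_2(\omega_1',\omega_2')=G_2(\omega_1,\omega_2)-\frac{2\pi\I c}{\omega_1\omega_1'}.
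\end{equation}
With $\sigma$ the Weierstrass sigma function, set
\[
\mathsf h(u)=\log\big(\sigma(u)/u\big)-\tfrac12G_2u^2,\qquad\mathsf f=2\mathsf h'+u\,\mathsf h'',\qquad\mathsf k_i=\partial_i\mathsf h.
\]
The series studied in \cite{BT} are $F=2\pi\I\,\partial_\epsilon W$ and $K_i=2\pi\I\,\partial_iW$. We use the following results about them.

\begin{thm}[{\cite[Theorem 2.3 and Propositions 2.1, 2.4, 2.5]{BT}}]\label{BT}\leavevmode
\begin{itemize}
\item[(i)] The Borel transforms of $F$ and $K_i$ are the meromorphic functions
\begin{equation}\label{borel}
f(\eta)=\sum_{m\geq1}m^{-3}\,\mathsf f(\eta/m),\qquad k_i(\eta)=\sum_{m\geq1}m^{-2}\,\mathsf k_i(\eta/m).
\end{equation}
\item[(ii)] For a non-Stokes ray $r$ and small $\delta>0$, let $r(\delta)$ be obtained from $r$ by replacing each chord of a circle $|\eta-\omega|=\delta$, $\omega\in\Lambda^*$, by the shorter arc. Then
\[
F^r=\int_{r(\delta)}\Li_2(e^{-\eta/\epsilon})\,\mathsf f(\eta)\,\mathrm d\eta,\qquad K_i^r=\int_{r(\delta)}\Li_1(e^{-\eta/\epsilon})\,\mathsf k_i(\eta)\,\mathrm d\eta
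\]
are independent of $\delta$ and holomorphic on $\bH_r$. If the slope $\alpha$ is not a Liouville number, they are the Borel sums of $F$ and $K_i$, and these converge absolutely.
\item[(iii)] For $r_1,r_2,\Delta$ as in (RH1), put $J=\epsilon\sum_{\omega\in\Delta\cap\Lambda^*}\Li_2(e^{-\omega/\epsilon})$. Then $F^{r_2}-F^{r_1}=2\pi\I\,\partial_\epsilon J$ and $K_i^{r_2}-K_i^{r_1}=2\pi\I\,\partial_iJ$ on $\bH_{r_1}\cap\bH_{r_2}$.\qed
\end{itemize}
\end{thm}

\subsection{The potential}

On $\bC\setminus\bR_{\leq0}$ define
\begin{equation}
\mu(w)=\log\Gamma(w)-(w-\tfrac12)\log w+w-\tfrac12\log2\pi,\qquad\nu(w)=\int_w^{+\infty}\Big(\mu(t)-\frac1{12t}\Big)\mathrm dt.
\end{equation}
For any ray \eqref{ray}, let $\chi_r(\omega)$ be $1$, $\frac12$ or $0$ according as $\Im(\omega/v)$ is positive, zero or negative. The potential is
\begin{equation}\label{Wdef}
W^r=\omega_3\sum_{\omega\in\Lambda^*}\chi_r(\omega)\bigg(\nu\Big(\frac\omega{\omega_3}\Big)+\frac{\omega_3^2}{720\,\omega^2}\bigg)-\frac{\omega_3^3}{1440}\,G_2.
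\end{equation}
The next two results are proved in Section \ref{potential}.

\begin{prop}\label{basic}\leavevmode
\begin{itemize}
\item[(i)] The series \eqref{Wdef} converges absolutely and locally uniformly for $(\omega_1,\omega_2)\in\cR$ and $\epsilon\in\bH_r$. As functions of $r$, the potential and its derivatives are continuous at non-Stokes rays, and at Stokes rays are the means of their one-sided limits.
\item[(ii)] As $\epsilon\to0$ in closed subsectors of $\bH_r$, the function $W^r$ has the asymptotic expansion $W$ of \eqref{formal}. This expansion may be differentiated in $\omega_1,\omega_2$ and $\epsilon$.
\item[(iii)] Let $r_1,r_2$ be any rays bounding a closed sector $\Delta$ of angle less than $\pi$, in clockwise order. Then on $\bH_{r_1}\cap\bH_{r_2}$
\begin{equation}\label{jump}
W^{r_2}-W^{r_1}=\epsilon\psum_{\omega\in\Delta\cap\Lambda^*}\Li_2(e^{-\omega/\epsilon}),
\end{equation}
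where the prime means that points of $r_1\cup r_2$ have weight $\frac12$.\qed
\end{itemize}
\end{prop}

\begin{prop}\label{closed}
For $\epsilon\in\bH_{r_0}$, that is, for $\Im\rho>0$,
\begin{equation}\label{qseries}
W^{r_0}+P=-\frac{\omega_1}{2\pi\I}\psum_{j\geq0}\ \psum_{n\geq0}\Li_2(p^jq^n)=L(\omega_1\b\omega_2,\omega_3).
\end{equation}
\end{prop}

\subsection{Borel sums}

For a non-Stokes ray $r$, let $d_\omega$ be the distance from $\omega\in\Lambda^*$ to $r$. Put
\begin{equation}\label{beta2}
\beta(r)=\limsup_{|\omega|\to\infty}\frac{\log^+(1/d_\omega)}{|\omega|},\qquad\beta'(r)=\limsup_{|\omega|\to\infty}\frac{\log^+\log^+(1/d_\omega)}{|\omega|}.
\end{equation}
The first definition agrees with \eqref{beta}. Indeed, for large $\omega$ with $d_\omega<1$, the distance $d_\omega$ is a fixed multiple of $|a_1\alpha-a_2|$, and $|\omega|=|a_1|\,|\omega_1+\alpha\omega_2|+O(1)$. The distance from $n\alpha$ to $\bZ$, for $0<n<N_{k+1}$, is least at $n=N_k$, where it lies between $1/(2N_{k+1})$ and $1/N_{k+1}$.

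The following result is proved in Section \ref{laplace}.

\begin{thm}\label{borelthm}
Let $r=\bR_{>0}\cdot\xi$ be a non-Stokes ray with $|\xi|=1$. Take $\epsilon\in\bH_r$ and put $s=\Re(\xi/\epsilon)$.
\begin{itemize}
\item[(i)] We have $F^r=2\pi\I\,\partial_\epsilon W^r$ and $K_i^r=2\pi\I\,\partial_iW^r$.
\item[(ii)] If $s>\beta(r)$ then $\int_re^{-\eta/\epsilon}f(\eta)\,\mathrm d\eta$ converges absolutely to $F^r$. If $s<\beta(r)$ it does not exist as an improper integral.
\item[(iii)] The same holds with $k_i$, $K_i^r$, $\beta'(r)$ in place of $f$, $F^r$, $\beta(r)$.\qed
\end{itemize}
\end{thm}

\subsection{Behaviour at infinity and at the boundary}

For a ray \eqref{ray} put
\begin{equation}\label{V}
C^r=-\zeta(4)\,\frac{v_2}{\omega_1v},\qquad V^r=W^r-C^r\epsilon^3-\frac{\omega_3}{288}\log\sD,\qquad\nabla_r=v_2\,\partial_1-v_1\,\partial_2.
\end{equation}
Note that $\nabla_r(v)=0$. The last two results are proved in Section \ref{infinity}.

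\begin{thm}\label{inf}
Let $r$ be a non-Stokes ray. As $\epsilon\to\infty$ in any closed subsector of $\bH_r$ we have $\partial_iV^r=o(\epsilon^2)$ for $i=1,2$, and $\nabla_rV^r=o(\epsilon)$.\qed
\end{thm}

\begin{prop}\label{bdry}
Let $r$ be a non-Stokes ray. There is a dense set of points $\epsilon_0\in\partial\bH_r$ with the following property. As $u=v/\epsilon-v/\epsilon_0$ tends to $0$ in a closed subsector of $\{\Re u>0\}$, the functions $u\,W^r$ and $u^2\,\partial_2W^r$ tend to finite nonzero limits.\qed
\end{prop}

Neither statement needs a Diophantine condition on $r$.

\section{The free energy and the RH problem}\label{apply}

\subsection{Borel sums of the free energy}

For every ray put $F^r_{\GW}=-e(X)\,\partial_3W^r$.

\begin{proof}[Proof of Theorem \ref{one}]
The series $F_{\GW}$ is a nonzero multiple of $F$. So Theorem \ref{borelthm} gives (i), and shows that $F^r_{\GW}$ continues the Borel sum to $\bH_r$. If $F_{\GW}^r$ extended to a disc centered on a point of $\partial\bH_r$, then integration in $\epsilon$ would extend $W^r$ to the same disc. This contradicts Proposition \ref{bdry}.
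\end{proof}

\subsection{Weak solutions and the failure of (RH3)}

The following description of the weak solutions is that of \cite[Section 3]{BT}, rewritten in terms of the potential.

\begin{lemma}\label{weak}
The weak solutions are the collections $Y_i^r=\exp(-e(X)\,\partial_iW^r+g_i)$, where $g_1,g_2$ are entire functions of $\epsilon$ which vanish at $0$ and do not depend on $r$.
\end{lemma}

\begin{proof}
We have $\partial_i\big(\epsilon\Li_2(e^{-\omega/\epsilon})\big)=a_i\log(1-e^{-\omega/\epsilon})$. So these collections satisfy (RH1) and (RH2) by Proposition \ref{basic}. Conversely, given a weak solution, put $g_i^r=\log Y_i^r+e(X)\,\partial_iW^r$. By (RH1) the difference $g_i^{r_1}-g_i^{r_2}$ is constant on $\bH_{r_1}\cap\bH_{r_2}$, and by (RH2) the constant is zero. The $g_i^r$ therefore glue to a holomorphic function $g_i$ on $\bC^*$. Covering $\bC^*$ by finitely many closed subsectors shows that $g_i\to0$ at the origin.
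\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Take $\epsilon_0$ as in Proposition \ref{bdry}. By Lemma \ref{weak} we have $\log Y_2^r\sim c/u^2$ with $c\neq0$, as $u\to0$ along any ray in $\{\Re u>0\}$. Choosing this ray suitably makes $\Re(c/u^2)$ positive or negative. This proves (i).

Suppose that $\log|Y_2^r|$ and $\log|Y_2^{r'}|$ are both $o(|\epsilon|^3)$ on all closed subsectors, and that $r'\neq\pm r$. By Lemma \ref{weak} and Theorem \ref{inf},
\[
\log|Y_2^r/Y_2^{r'}|=-e(X)\Re\big(\epsilon^3\,\partial_2(C^r-C^{r'})\big)+o(|\epsilon|^2)
\]
on closed subsectors of $\bH_r\cap\bH_{r'}$. Hence $\partial_2C^r=\partial_2C^{r'}$. But
\[
\partial_2C^r=\frac{\zeta(4)}{\omega_1(\theta\omega_1+\omega_2)^2},\qquad\theta=v_1/v_2,
\]
is an injective function of $\theta\in\bR$. So $r'=\pm r$, a contradiction.
\end{proof}

\subsection{Solution to the modified RH problem}

\begin{proof}[Proof of Theorem \ref{three}]
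Define $Y_i^r$ by
\begin{equation}\label{sol}
\log Y_i^r=-e(X)\,\partial_i\Big(W^r-\frac{\omega_3}{288}\log\sD\Big).
\end{equation}
This is a weak solution by Lemma \ref{weak}. It equals \eqref{product} because the derivative of $\nu(w)+1/(720w^2)$ is $-\log\Gamma_*(w)$. Next,
\[
v_2\log Y_1^r-v_1\log Y_2^r=-e(X)\big(\epsilon^3\,\nabla_rC^r+\nabla_rV^r\big),\qquad\nabla_rC^r=\zeta(4)\frac{v_2^2}{\omega_1^2v},
\]
so (RH3$'$) follows from Theorem \ref{inf}. Replacing $\partial_i$ by $\partial_3$ on the right of \eqref{sol} gives $\log\tau^r$, and \eqref{tau} is then the equality of mixed partial derivatives.

Any other weak solution is $Y_i^r\exp(g_i)$ with $g_i$ entire and $g_i(0)=0$. If it satisfies (RH3$'$), then $v_2g_1-v_1g_2=o(\epsilon)$ on closed subsectors of $\bH_r$ for every non-Stokes ray $r$. Each direction in the $\epsilon$-plane lies in $\bH_r\cap\bH_{r'}$ for two non-parallel non-Stokes rays. Solving the two linear relations gives $g_1,g_2=o(\epsilon)$ on a sector around that direction. By compactness this holds uniformly in all directions, and Liouville's theorem gives $g_1=g_2=0$.
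\end{proof}

\begin{remark}\label{cubic}
Suppose that in (RH3$'$) we leave the coefficient of $\epsilon^3$ unspecified. The same argument then gives $g_i=c_i\epsilon^3$ for constants $c_1,c_2$. So the coefficient is forced up to adding a linear form $v_2c_1-v_1c_2$. Our choice is the only one with a double zero on the ray $r_0$ of zero-dimensional classes. The genus one factor and the terms of genus $g\geq3$ do not depend on this choice.
\end{remark}

\subsection{Transformation laws}

\begin{proof}[Proof of Theorem \ref{four}]
(i) The first statement is Proposition \ref{closed}, and the symmetry is visible in \eqref{L}. For $x=e^{2\pi\I z}$ and $q_j=e^{2\pi\I\tau_j}$, the double elliptic gamma function is \cite{Ni,Na}
\[
\mathsf G(z\b\tau_0,\tau_1,\tau_2)=\prod_{n_0,n_1,n_2\geq0}\big(1-xq_0^{n_0}q_1^{n_1}q_2^{n_2}\big)\big(1-x^{-1}q_0^{n_0+1}q_1^{n_1+1}q_2^{n_2+1}\big).
\]
Differentiating \eqref{qseries} gives
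\[
\exp(2\,\partial_3L)=\prod_{j\geq1}(1-p^j)^j\prod_{j,n\geq1}(1-p^jq^n)^{2j}=\mathsf G(\rho\b\tau,\rho,\rho).
\]
This is \eqref{G2}, with the branch which tends to $1$ as $p\to0$.

(ii) The sum in \eqref{Wdef} depends only on $\Lambda$, $r$ and $\epsilon$. So \eqref{modular} follows from \eqref{G2law} and $(2\pi)^4/1440=\zeta(4)$.

(iii) The substitution $T$ preserves $\Re(v/\epsilon)$ and every $e^{-\omega/\epsilon}$. It therefore preserves both the condition $\epsilon\in\bH_r$ and the jumps \eqref{jump}. Hence $TW^r-W^r$ does not depend on $r$, and defines a holomorphic function on the connected set where $\Im\tau>0$, $\Im(\tau+\rho)>0$ and $\rho\neq0$. The right side of \eqref{shift} is also holomorphic there, since the last term of \eqref{P} cancels in $TP-P$. We may thus assume that $\Im\rho>0$ and $r=r_0$. Then \eqref{shift} follows from (i) and the identity
\[
\cot(x+y)\cot y-\cot x\cot y=-\cot x\cot(x+y)-1.
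\]

(iv) The function $L$ is odd in each of its three arguments. The first formula follows from (i) for the basis $(\omega_2,-\omega_1)$, together with (ii). For the second, the last equality of \eqref{qseries} gives
\[
L(-\omega_3\b\omega_1,\omega_2)=\epsilon\psum_{a_1\geq0}\ \psum_{a_2\geq0}\Li_2(e^{-\omega/\epsilon}).
\]
The term $\omega=0$ is $\pi^2\epsilon/24$, and the other terms sum to $W^{r_0}-W^{r_\infty}$ by \eqref{jump}.
\end{proof}

\section{Sums of gamma functions}\label{potential}

\subsection{The function $\nu$}

We need four consequences of standard formulas \cite[Chapters 5 and 25]{DLMF}. First, Stirling's series gives, for each $N\geq1$,
\begin{equation}\label{stirling}
\nu(w)=\sum_{g=2}^N\frac{B_{2g}\,w^{2-2g}}{2g(2g-1)(2g-2)}+O(|w|^{-2N})
\end{equation}
as $w\to\infty$ in closed subsectors of $\bC\setminus\bR_{\leq0}$. The term $g=2$ is $-1/(720w^2)$.

Second, the reflection formula reads $\mu(w)+\mu(-w)=-\log(1-e^{2\pi\I w})$ for $\Im w>0$. Integrating from $\I\infty$ gives
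\begin{equation}\label{reflect}
\nu(-w)-\nu(w)=\frac1{2\pi\I}\Li_2(e^{2\pi\I w}),\qquad\Im w>0.
\end{equation}

Third, integrating Binet's formula gives, for $\Re w>0$,
\begin{equation}\label{binet}
\nu(w)=\int_0^\infty\kappa(t)\,e^{-tw}\,\mathrm dt,\qquad\kappa(t)=\frac1{t^2}\Big(\frac1{e^t-1}+\frac12-\frac1t-\frac t{12}\Big).
\end{equation}

Finally, in terms of the Hurwitz zeta function,
\[
\nu(w)=-\zeta'(-1,w)+\tfrac12\big(w^2-w+\tfrac16\big)\log w-\tfrac14w^2+\tfrac1{12}.
\]
Indeed, the two sides have the same derivative by Lerch's formula, and both vanish at $+\infty$ \cite[\S25.11]{DLMF}. Hence
\begin{equation}\label{small}
\nu(w)=\tfrac1{12}\log w+\tfrac1{12}-\zeta'(-1)+o(1)\qquad(w\to0).
\end{equation}

\subsection{Convergence and jumps}

\begin{proof}[Proof of Proposition \ref{basic}]
If $\chi_r(\omega)\neq0$ then $\arg(\omega/v)\in[0,\pi]$, while $\epsilon\in\bH_r$ means that $\arg(\omega_3/v)\in(0,\pi)$. So for $\epsilon$ in a closed subsector of $\bH_r$, all the points $\omega/\omega_3$ in \eqref{Wdef} lie in one closed subsector of $\bC\setminus\bR_{\leq0}$. This remains true under small changes of $r$, $\omega_1$ and $\omega_2$. By \eqref{stirling} with $N=2$, the terms of the series are therefore $O(|\omega|^{-4})$, locally uniformly in all the variables.

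As $r'\to r$ we have $\chi_{r'}(\omega)\to\chi_r(\omega)$, unless $\pm\omega\in r$, in which case the one-sided limits are $0$ and $1$. Dominated convergence now gives (i). The limits are locally uniform, so they pass to derivatives.

For (ii), insert \eqref{stirling} with $N\geq2$ into \eqref{Wdef}, and use $\sum\chi_r(\omega)\,\omega^{2-2g}=\frac12G_{2g-2}$ for $g\geq3$. The result is the sum of the terms $g\leq N$ of $W$, with error $O(|\epsilon|^{2N+1})$. The error is locally uniform in $(\omega_1,\omega_2)$, so Cauchy's inequalities allow differentiation.

For (iii), the function $\chi_{r_2}-\chi_{r_1}$ is odd and supported on $\pm\Delta$. It equals $1$ in the interior of $\Delta$ and $\frac12$ on its boundary. Pair $\omega$ with $-\omega$. The terms in $\omega^{-2}$ cancel, and \eqref{reflect} with $w=-\omega/\omega_3$ gives \eqref{jump}.
\end{proof}

\subsection{Evaluation on a Stokes ray}

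\begin{proof}[Proof of Proposition \ref{closed}]
The second equality in \eqref{qseries} follows by expanding $\Li_2$ and using $\frac12+\sum_{j\geq1}p^{jk}=\frac{\I}2\cot(\pi k\rho)$, and the same formula for $q$.

For the first we may take $\omega_1=1$, since both sides are homogeneous of degree one. For $\Im z>0$ we have
\[
\nu(z/\rho)=\int_0^\infty g(t)\,e^{2\pi\I tz}\,\mathrm dt,\qquad g(t)=-2\pi\I\rho\,\kappa(-2\pi\I\rho t).
\]
This is \eqref{binet} when $\rho\in\I\bR_{>0}$, and it extends to $\Im\rho>0$ by analytic continuation. Since $g(0)=0$, the integrand extended by zero is continuous on $\bR$. It decays exponentially, and its Fourier transform decays quadratically by \eqref{stirling}. Poisson summation therefore applies, and gives
\begin{equation}\label{row}
\begin{split}
S(z):=\rho\sum_{a\in\bZ}\nu\Big(\frac{z+a}\rho\Big)&=-\frac1{2\pi\I}\sum_{k\geq1}\frac{e^{2\pi\I kz}}{k^2}\Big(\frac{p^k}{1-p^k}+\frac12+\frac1{2\pi\I\rho k}+\frac{2\pi\I\rho k}{12}\Big)\\
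&=-\frac1{2\pi\I}\psum_{j\geq0}\Li_2(p^je^{2\pi\I z})-\frac{\Li_3(e^{2\pi\I z})}{(2\pi\I)^2\rho}+\frac\rho{12}\log(1-e^{2\pi\I z}).
\end{split}
\end{equation}

Now sum \eqref{Wdef} for $r=r_0$ first over $a_1$ and then over $a_2$. The terms in $\omega^{-2}$ contribute $\rho^3G_2/1440$, which cancels the last term. So
\[
W^{r_0}=\sum_{n\geq1}S(n\tau)+\frac12\lim_{z\to0}\big(S(z)-\rho\,\nu(z/\rho)\big),
\]
with the limit taken along $\I\bR_{>0}$. By \eqref{small} and \eqref{row}, the limit equals
\[
-\frac1{2\pi\I}\psum_{j\geq0}\Li_2(p^j)-\frac{\zeta(3)}{(2\pi\I)^2\rho}+\frac\rho{12}\big(\log(-2\pi\I\rho)-1+12\zeta'(-1)\big).
\]
Adding the rows gives \eqref{qseries}.
\end{proof}

\section{Borel summability}\label{laplace}

\subsection{Estimates near the poles}

Let $d(\eta)$ be the distance from $\eta$ to $\Lambda^*$. Fix $\delta>0$ smaller than half the length of any vector in $\Lambda^*$.

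\begin{lemma}\label{bounds}
There is a constant $C$ such that
\begin{equation}\label{global}
|\mathsf f(\eta)|,\ |f(\eta)|\leq C|\eta|/d(\eta)^2,\qquad|\mathsf k_i(\eta)|,\ |k_i(\eta)|\leq C|\eta|^2/d(\eta).
\end{equation}
For fixed $\epsilon$ we have, uniformly in $\omega\in\Lambda^*$ and $0<|z|\leq\delta$,
\begin{equation}\label{local}
e^{-z/\epsilon}f(\omega+z)=-\frac{c_\omega\,\omega}{z^2}+O\Big(\frac{|\omega|}{|z|}\Big),\qquad e^{-z/\epsilon}k_i(\omega+z)=-\frac{c_\omega\,a_i}{z}+O(|\omega|^2),
\end{equation}
where $c_\omega\in[1,\zeta(2)]$ is the sum of $m^{-2}$ over the $m\geq1$ with $\omega/m\in\Lambda$.
\end{lemma}

\begin{proof}
Write $\eta=\omega+z$ with $\omega$ a nearest point of $\Lambda$. Then $z$ lies in a fixed compact convex set on which $\mathsf h$ is holomorphic. If $\omega=0$, the bounds for $\mathsf f$ and $\mathsf k_i$ follow from $\mathsf h(\eta)=O(\eta^2)$. If $\omega\neq0$, the quasi-periodicity of $\sigma$ gives
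\[
\mathsf h(\eta)=\log z-\log\eta+\mathsf h(z)+Q(\eta,a_1,a_2)\pmod{\pi\I\bZ},
\]
where $Q$ is a quadratic form whose coefficients are holomorphic on $\cR$. Differentiating, we find
\[
\mathsf f(\eta)=-\eta/z^2+2/z+O(|\omega|),\qquad\mathsf k_i(\eta)=-a_i/z+O(|\omega|^2).
\]
This proves \eqref{global} for $\mathsf f$ and $\mathsf k_i$. Since $d(\eta/m)\geq d(\eta)/m$, the bounds for $f$ and $k_i$ follow by summing \eqref{borel}.

It follows that $z^2e^{-z/\epsilon}f(\omega+z)$ and $ze^{-z/\epsilon}k_i(\omega+z)$ are holomorphic for $|z|\leq\delta$, and are $O(|\omega|)$ and $O(|\omega|^2)$ there. By \eqref{borel} their values at $z=0$ are $-c_\omega\omega$ and $-c_\omega a_i$. The Schwarz lemma gives \eqref{local}.
\end{proof}

\subsection{Proof of Theorem \ref{borelthm}}

For (i), the functions $F^r-2\pi\I\,\partial_\epsilon W^r$ agree on overlaps, by Theorem \ref{BT}(iii) and \eqref{jump}. They glue to a holomorphic function $E$ on $\bC^*$. Choose three non-Stokes rays of non-Liouville slope whose half-planes cover $\bC^*$. For these rays $F^r$ is an absolutely convergent Borel sum, so by Watson's lemma it is asymptotic to $F$ on closed subsectors. Proposition \ref{basic}(ii) then gives $E=O(\epsilon^N)$ at the origin for every $N$. Hence $E=0$. The proof for $K^r_i$ is the same.

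We next prove convergence. By \eqref{global}, the part of $r$ outside the discs $|\eta-\omega|<\delta$ gives an absolutely convergent contribution to each integral. If $r$ meets the disc about $\omega$, the intersection is parameterised by
\[
z=\eta-\omega=\xi\,(t\pm\I d_\omega),\qquad|t|<\sqrt{\delta^2-d_\omega^2},
\]
and on the whole disc $|e^{-\eta/\epsilon}|=e^{-s|\omega|+O(1)}$. So the integrals of $|e^{-\eta/\epsilon}\mathsf f|$ and $|e^{-\eta/\epsilon}\mathsf k_i|$ over this chord are at most constant multiples of
\[
|\omega|\,e^{-s|\omega|}/d_\omega\qquad\text{and}\qquad|\omega|^2e^{-s|\omega|}\big(1+\log^+(1/d_\omega)\big).
\]
By \eqref{beta2} these are summable over $\omega$ when $s>\beta(r)$ and $s>\beta'(r)$ respectively.

In the first case, substituting $\eta\mapsto m\eta$ gives
\[
\sum_{m\geq1}\int_r m^{-3}\,|e^{-\eta/\epsilon}\,\mathsf f(\eta/m)|\,|\mathrm d\eta|=\int_r\Li_2(|e^{-\eta/\epsilon}|)\,|\mathsf f(\eta)|\,|\mathrm d\eta|<\infty.
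\]
As in \cite[Section 5.2]{BT}, Fubini's theorem shows that $\int_re^{-\eta/\epsilon}f\,\mathrm d\eta$ converges absolutely and equals $\int_r\Li_2(e^{-\eta/\epsilon})\,\mathsf f\,\mathrm d\eta$. No pole lies between $r$ and its detour paths, so this is $F^r$ by Cauchy's theorem. The second case is the same with $\Li_1$ in place of $\Li_2$; the logarithmic singularity at $\eta=0$ is integrable.

Finally we prove divergence. Suppose $s<s'<\beta(r)$. There are arbitrarily large $\omega$ with $d_\omega<e^{-s'|\omega|}$. On the segment $0\leq t\leq d_\omega$ we have $|\int\mathrm dz/z^2|=1/(\sqrt2\,d_\omega)$. By \eqref{local}, the integral of $e^{-\eta/\epsilon}f$ over this segment has modulus at least
\[
e^{-s|\omega|+O(1)}\,|\omega|\,\Big(\frac1{\sqrt2\,d_\omega}-O(1)\Big).
\]
This tends to infinity, so the Cauchy criterion fails.

Similarly, if $s<s'<\beta'(r)$, there are arbitrarily large $\omega$ with $\log(1/d_\omega)>e^{s'|\omega|}$. Eventually these have $a_i\neq0$, because $r$ is non-Stokes. The integral of $e^{-\eta/\epsilon}k_i$ over the segment $0\leq t\leq\delta/2$ then has modulus at least $e^{-s|\omega|+O(1)}\big(\log(1/d_\omega)-O(|\omega|^2)\big)$, which again tends to infinity.\qed

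\section{Equidistribution and asymptotics}\label{infinity}

\subsection{Sums over an irrational sector}

We write $\{t\}$ for the fractional part of $t$.

\begin{lemma}\label{weyl}
Let $\theta$ be irrational, let $g$ be continuous on $[0,1]$, and let $j\in\{0,1\}$. As $y\to0$ in a closed subsector of $\{\Re y>0\}$,
\[
y^{j+1}\sum_{n\geq1}n^je^{-ny}g(\{n\theta\})\to\int_0^1g(t)\,\mathrm dt.
\]
For all $y$ with $\Re y>0$, the left side is bounded by $(|y|/\Re y)^{j+1}\sup|g|$.
\end{lemma}

\begin{proof}
The bound follows from $\sum_{n\geq1}n^je^{-nt}\leq t^{-j-1}$ for $t>0$. The limit is clear for constant $g$, so assume $\int g=0$. By Weyl's equidistribution theorem and partial summation, $A_N=\sum_{n\leq N}n^jg(\{n\theta\})$ is $o(N^{j+1})$. The series equals $(1-e^{-y})\sum_NA_Ne^{-Ny}$, which is $o(|y|^{-j-1})$.
\end{proof}

Let $r$ be the ray through $v=\theta\omega_1+\omega_2$, with $\theta$ irrational, and let $\Delta$ be the sector between $r$ and $r_0$. Its lattice points are
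\[
\omega=a\omega_1+n\omega_2=(a-n\theta)\,\omega_1+nv,\qquad n\geq0,\quad a>n\theta.
\]
Put $x=\omega_1/\epsilon$ and $y=v/\epsilon$. Summing the geometric series in $a$ gives, for $\Re x,\Re y>0$,
\begin{equation}\label{Theta}
\Theta(x,y):=\psum_{n\geq0}\ \sum_{a>n\theta}e^{-(a-n\theta)x-ny}=\psum_{n\geq0}e^{-ny}\,\phi(x,\{n\theta\}),\qquad\phi(x,t)=\frac{e^{tx}}{e^x-1}.
\end{equation}
Expanding the dilogarithms in \eqref{jump}, we obtain on $\bH_r\cap\bH_{r_0}$
\begin{equation}\label{J}
W^r=W^{r_0}-J,\qquad J=\epsilon\sum_{m\geq1}m^{-2}\,\Theta(mx,my).
\end{equation}
In the coordinates $(\omega_1,v)$, the operators $\nabla_r$ and $\partial_2$ are the two partial derivatives. So, with subscripts denoting partial derivatives of $\Theta$,
\begin{equation}\label{dJ}
\nabla_rJ=\sum_{m\geq1}m^{-1}\,\Theta_x(mx,my),\qquad\partial_2J=\sum_{m\geq1}m^{-1}\,\Theta_y(mx,my).
\end{equation}

\subsection{Asymptotics at infinity}

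\begin{proof}[Proof of Theorem \ref{inf}]
We first choose a convenient basis. Under the change of basis in \eqref{modular} we have $v_2'=dv_2-cv_1$, and hence $v_2\omega_1'-v_2'\omega_1=cv$. So $C^r$ increases by $\zeta(4)\,c/(\omega_1\omega_1')$. By \eqref{modular}, whose proof used only \eqref{Wdef} and \eqref{G2law}, the function $W^r-C^r\epsilon^3$ is unchanged. So are $\sD$ and $\nabla_r$. The theorem is therefore independent of the oriented basis of $\Lambda$.

Given a closed subsector $\Sigma\subset\bH_r$, choose $\omega_1$ to be a primitive vector slightly clockwise from $r$, so that $\Sigma\subset\bH_{r_0}$ and $v_2>0$. Rescale $v$ so that $v=\theta\omega_1+\omega_2$. On $\Sigma$ the quantities $|x|$, $|y|$, $\Re x$ and $\Re y$ are all comparable to $1/|\epsilon|$.

As $\epsilon\to\infty$ in $\Sigma$, the terms of \eqref{qseries} with $j\geq1$ and their derivatives decay exponentially. The terms with $j=0$ do not depend on $\epsilon$. Comparing \eqref{P} with the product for $\sD$, we find
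\begin{equation}\label{r0inf}
\partial_iW^{r_0}=\frac{\omega_3}{288}\,\partial_i\big(\log\sD-2\pi\I\tau\big)+O(1).
\end{equation}

To treat $J$ we use the expansions in Bernoulli polynomials
\[
\phi(x,t)=\frac1x+B_1(t)+O(x),\qquad\phi_x(x,t)=-\frac1{x^2}+\frac12B_2(t)+O(x),
\]
which are uniform for $t\in[0,1]$, together with
\[
\psum_{n\geq0}e^{-ny}=\frac1y+\frac y{12}+O(y^3),\qquad\sum_{n\geq1}ne^{-ny}=\frac1{y^2}+O(1).
\]
Since $B_1$ and $B_2$ have mean zero on $[0,1]$, Lemma \ref{weyl} gives
\begin{equation}
\Theta_x=-\frac1{x^2y}-\frac y{12x^2}+\epsilon\,R_1(\epsilon),\qquad\Theta_y=-\frac1{xy^2}+\epsilon^2R_2(\epsilon),
\end{equation}
where $R_1,R_2\to0$ as $\epsilon\to\infty$ in $\Sigma$.

As $\epsilon\to0$ in $\Sigma$ the functions $\Theta_x$ and $\Theta_y$ decay exponentially, so $R_1$ and $R_2$ are bounded on all of $\Sigma$. Their contributions to \eqref{dJ} are $\epsilon\sum m^{-2}R_1(\epsilon/m)$ and $\epsilon^2\sum m^{-3}R_2(\epsilon/m)$. By dominated convergence,
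\begin{equation}\label{Jinf}
\nabla_rJ=-\zeta(4)\frac{\epsilon^3}{\omega_1^2v}-\frac{\zeta(2)}{12}\cdot\frac{\epsilon v}{\omega_1^2}+o(\epsilon),\qquad\partial_2J=-\zeta(4)\frac{\epsilon^3}{\omega_1v^2}+o(\epsilon^2).
\end{equation}
The cubic terms here are $-\epsilon^3\,\nabla_rC^r$ and $-\epsilon^3\,\partial_2C^r$. Combining \eqref{J}, \eqref{r0inf} and \eqref{Jinf} gives $\partial_2V^r=o(\epsilon^2)$. Since $\nabla_r\tau=-v/\omega_1^2$, it also gives
\[
\nabla_rV^r=\Big(\frac{(2\pi\I)^2}{288}+\frac{\zeta(2)}{12}\Big)\frac{\epsilon v}{\omega_1^2}+o(\epsilon)=o(\epsilon).
\]
Finally $\partial_1=\nabla_r+\theta\,\partial_2$, so $\partial_1V^r=o(\epsilon^2)$.
\end{proof}

\begin{remark}\label{sharp}
The error $o(\epsilon^2)$ cannot be improved for all rays, which is why (RH3$'$) involves only one combination of the $\log Y_i^r$. Let $h(t)$ be any positive function tending to $0$ as $t\to\infty$. We claim that some non-Stokes ray $r=\bR_{>0}\cdot\xi$, $|\xi|=1$, satisfies $|\partial_2V^r|>h(t)\,t^2$ at $\epsilon=t\xi$ for arbitrarily large $t$.

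On the Stokes ray through a primitive vector $\omega$ we have $\partial_iV^r=O(\epsilon)$, by \eqref{r0inf} and independence of basis. By \eqref{jump}, the one-sided limits of $\partial_2V^r$ at this ray differ from its value by
\[
\pm\frac{a_2}2\sum_{k\geq1}k\log(1-e^{-k\omega/\epsilon})\sim\mp\frac{a_2\,\zeta(3)\,\epsilon^2}{2\omega^2}.
\]
So for each $N$, the non-Stokes rays satisfying the inequality for some $t>N$ accumulate at every Stokes ray with $a_2\neq0$. By Proposition \ref{basic}(i) they form a dense open subset of the set of non-Stokes rays. The claim follows from Baire's theorem.
\end{remark}

\subsection{Singularities on the boundary}

\begin{proof}[Proof of Proposition \ref{bdry}]
Each half of $\partial\bH_r\setminus\{0\}$ lies in $\bH_{r_0}$ or $\bH_{-r_0}$, where $W^{r_0}$ or $W^{-r_0}$ is holomorphic. So it suffices to treat the jump \eqref{jump} between $r$ and $\pm r_0$. After changing the signs of $\omega_1,\omega_2$ as needed and rescaling $v$, this jump is $\pm J$, with $J$ as in \eqref{J}. The orientation of the basis plays no role in what follows.

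For $(k,l)\in\bZ^2\setminus\{0\}$ put $y_0=2\pi\I(k\theta+l)$ and $\epsilon_0=v/y_0$. These points are dense in $\partial\bH_r$. We consider those on the half in question, where $\Re(\omega_1/\epsilon_0)>0$. The substitution
\[
(x,y)\mapsto(x',u)=(x-2\pi\I k,\ y-y_0)
\]
changes $(a-n\theta)x+ny$ by $-2\pi\I(ak+nl)$. Hence $\Theta(mx,my)=\Theta(mx',mu)$ for all $m\geq1$, and likewise for $\Theta_y$.

As $\epsilon\to\epsilon_0$, the variable $x'$ tends to a point $x_0'$ with $\Re x_0'>0$. The functions $\phi(mx',t)$ are bounded by $(1-e^{-\Re x'})^{-1}$ for all $m$ and $t$. For each $m$ they converge uniformly in $t$ to $\phi(mx_0',t)$, whose integral over $[0,1]$ is $1/(mx_0')$. Lemma \ref{weyl} therefore gives
\[
mu\,\Theta(mx',mu)\to\frac1{mx_0'},\qquad(mu)^2\,\Theta_y(mx',mu)\to-\frac1{mx_0'}.
\]
The same lemma shows that both expressions are $O(m)$, uniformly for small $u$ in the subsector. Multiply by $m^{-3}$ and sum over $m$. By \eqref{J}, \eqref{dJ} and dominated convergence,
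\[
u\,J\to\frac{\zeta(4)\,\epsilon_0}{x_0'},\qquad u^2\,\partial_2J\to-\frac{\zeta(4)}{x_0'}.
\]
Both limits are nonzero.
\end{proof}

\end{document}
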